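\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\begin{document}
\title{A Spectral Gap Theorem for Convex Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our main result is an eigenvalue estimate whose constant does not depend on the dimension.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\ge2$, be a compact connected Riemannian manifold with smooth nonempty boundary $\Sigma$, and let $k>0$. Assume that
\begin{itemize}
\item $\Ric\ge0$,
\item the principal curvatures of $\Sigma$ are nonnegative,
\item they are all at least $k$ on a subset of $\Sigma$ of area at least $|\Sigma|/2$.
\end{itemize}
Then, with $c=10^{-16}$,
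\[
\lambda_1(\Sigma)\ge c\,k\,\frac{|\Sigma|}{|M|}.
\]
\end{theorem}

Our conventions are as follows. The outer unit normal is $\nu$, the second fundamental form is $\Pi(X,Y)=\langle\nabla_X\nu,Y\rangle$, and $H$ and $\sigma$ are its trace and its smallest eigenvalue. The volume and area measures, normalized to have mass one, are $\mu$ and $\mu_\Sigma$. The eigenvalues of $-\Delta_\Sigma$ are $0=\lambda_0\le\lambda_1\le\cdots$, so the connectedness of $\Sigma$ is part of the conclusion.

Thus the spectral gap of a convex boundary is controlled by the \emph{median} of $\sigma$, however flat the other half of the boundary may be. For the unit ball $\lambda_1(\Sigma)=n-1$ and $k|\Sigma|/|M|=n$, so the estimate has the right order in every dimension. We have not tried to optimize $c$. The earlier results on manifolds require curvature bounds at every point.

\begin{theorem}[Kolesnikov--Milman \cite{KM}]\label{pointwise}
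If $\Ric\ge0$ on $M$, and $\Pi\ge k>0$ and $H\ge h$ on $\Sigma$, then $\lambda_1(\Sigma)\ge kh$.
\end{theorem}

The case $h=(n-1)k$ is due to Xia \cite{X}, and the method goes back to Reilly \cite{R} and Choi--Wang \cite{CW}. For strictly convex bodies in $\mathbb R^n$, $n\ge3$, Kolesnikov and Milman replaced the pointwise bounds by averages:
\begin{equation}\label{avg}
\frac1{\lambda_1(\Sigma)}\le C\int_\Sigma\frac{d\mu_\Sigma}{H}\int_\Sigma\frac{d\mu_\Sigma}{\sigma},
\end{equation}
where $C$ is universal. The Euclidean case is special because the Gauss equation gives $\Sigma$ positive Ricci curvature. The harmonic mean estimate of Veysseire \cite{V} and E.~Milman's equivalence of concentration and spectral gap \cite{M} are then available on $\Sigma$ itself.

They proposed an extension in the setting of weighted manifolds. For $V\in C^\infty(M)$, multiply volume and area by $e^{-V}$, replace $\Delta$ by $L=\Delta-\nabla V\cdot\nabla$ and $\Delta_\Sigma$ by the analogous operator $L_\Sigma$, and put
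\[
\Ric_V=\Ric+D^2V,\qquad H_V=H-\partial_\nu V.
\]
The condition $CD(0,N)$ means $\Ric_V-(N-n)^{-1}dV\otimes dV\ge0$. In particular $CD(0,\infty)$ means $\Ric_V\ge0$. Theorem \ref{pointwise} holds, with $H_V$ in place of $H$, under the much weaker condition $CD(0,0)$.

\begin{conjecture}[Kolesnikov--Milman \cite{KM}]\label{conj}
An estimate of the form \eqref{avg}, with $H_V$ in place of $H$, holds on every strictly convex weighted manifold satisfying $CD(0,0)$ and $H_V>0$.
\end{conjecture}

Already for $V=0$ the Euclidean argument breaks down. The Gauss equation contains ambient sectional curvatures, and $\Ric\ge0$ gives no lower bound for the Ricci curvature of $\Sigma$. Theorem \ref{main} proves the conjecture for Riemannian manifolds, in a stronger form.

\begin{corollary}\label{cor}
If $\Ric\ge0$ and $\sigma>0$, then
\[
\frac1{\lambda_1(\Sigma)}\le\frac{16}{c}\min\left\{\frac{\int_\Sigma\sigma^{-1}d\mu_\Sigma}{\int_\Sigma H\,d\mu_\Sigma},\ \int_\Sigma\frac{d\mu_\Sigma}{H\sigma}\right\}.
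\]
In particular \eqref{avg} holds with a universal constant.
\end{corollary}

For weights the answer depends on the dimension parameter. Under $CD(0,\infty)$, hence under $CD(0,N)$ for $N\ge n$, we obtain \eqref{avg} with $\sigma$ replaced by $\min(\sigma,H_V)$. This changes nothing when $H_V\ge\sigma$. We do not decide whether the replacement is needed for other weights. Under $CD(0,N)$ with $N\le0$ the estimate fails even when $H_V\ge\sigma$, so Conjecture \ref{conj} is false in its full generality.

The method also improves Theorem \ref{pointwise}, up to a constant, to a logarithmic Sobolev inequality. For Euclidean bodies such an inequality is given in \cite{KM}. We write $\Ent(F)=\int F\log F-\int F\cdot\log\int F$.

\begin{theorem}\label{lsi}
Under the hypotheses of Theorem \ref{pointwise}, with $h>0$, every $f\in C^\infty(\Sigma)$ satisfies
\[
\Ent_{\mu_\Sigma}(f^2)\le\frac{2}{c\,kh}\int_\Sigma|\nabla_\Sigma f|^2d\mu_\Sigma .
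\]
\end{theorem}

Among related results, Cattiaux, Fathi and Guillin \cite{CFG} bound Poincar\'e constants by averages and medians of the interior Bakry--\'Emery curvature. Yan and Zhu \cite{YZ} recently proved that $\Ric\ge0$ and $\Pi\ge1$ force a complete manifold to be compact. Li and Zhao \cite{LZ} showed that a convex boundary need not satisfy $\lambda_1(\Sigma)\ge n-1$ when $\Ric\ge n-1$.

Section 2 contains the counterexample. In Section 3 we prove Theorem \ref{main} together with its weighted version. The argument takes place inside $M$, and its starting point is that any half of $\Sigma$ carries a thin collar containing a definite fraction of the volume. Theorem \ref{lsi} is proved in Section 4.

\section{The case of nonpositive dimension}

The condition $CD(0,N)$ with $N\le0$ allows densities with polynomial tails. Such a tail destroys the spectral gap but contributes little to the averages in \eqref{avg}.

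\begin{theorem}
Let $n\ge3$ and $N\le0$. There are weighted ellipsoids $M_R\subset\mathbb R^n$ satisfying $CD(0,N)$ and $H_V\ge\sigma>0$ such that, as $R\to\infty$, the integral $\int\sigma^{-1}d\mu_\Sigma$ stays bounded and $\lambda_1(\partial M_R)=O(R^{-2})$.
\end{theorem}

\begin{proof}
Put $q=n+1-N$, take $R\ge q$, and define
\[
M_R=\{(x,y)\in\mathbb R\times\mathbb R^{n-1}:|y|^2\le2x-x^2/R\},\qquad V=q\log(1+x).
\]
Since $D^2V=-q^{-1}dV\otimes dV$ and $q>n-N$, the condition $CD(0,N)$ holds.

On the boundary write $x=R(1-\cos\theta)$, $|y|=\sqrt R\sin\theta$ and $\omega^2=R\sin^2\theta+\cos^2\theta\ge1$. The principal curvatures are $\omega^{-3}$, once, and $\omega^{-1}$, with multiplicity $n-2$. The $x$-component of $\nu$ is $-\omega^{-1}\cos\theta$. Hence $\sigma=\omega^{-3}$ and
\[
H_V=\sigma+\frac1\omega\Big(n-2+\frac{q\cos\theta}{1+x}\Big)\ge\sigma,
\]
because $\cos\theta<0$ only where $x>R\ge q$.

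Under $\mu_\Sigma$ the coordinate $x$ has a density proportional to
\[
p(x)=|y|^{n-3}\omega\,(1+x)^{-q},\qquad0<x<2R.
\]
We have $|y|^2\le\omega^2\le1+2x$ everywhere, and $|y|^2\ge x$ for $x\le R$. Since $q\ge n+1$, the integral $\int p$ is bounded above and below independently of $R$, and
\[
\int\omega^3p\,dx\le\int_0^\infty(1+2x)^{(n+1)/2}(1+x)^{-q}dx<\infty .
\]
This bounds the average of $\sigma^{-1}$.

Finally take $f=(x-R/2)_+$. With positive constants $C_1,C_2$ independent of $R$,
\[
\int|\nabla_\Sigma f|^2d\mu_\Sigma\le\mu_\Sigma(x>R/2)\le C_1R^{n/2-q},\qquad
\int f^2d\mu_\Sigma\ge C_2R^{2+n/2-q},
\]
where the second bound comes from $3R/4<x<R$. For large $R$ the support of $f$ has measure at most $1/2$, so the variance of $f$ is at least $\frac12\int f^2d\mu_\Sigma$. Therefore $\lambda_1=O(R^{-2})$.
\end{proof}

\section{The proof of the main theorem}

We prove the following statement, in which $|M|$, $|\Sigma|$, $\mu$, $\mu_\Sigma$ and $\lambda_1(\Sigma)$ are all weighted. It contains Theorem \ref{main}, since $H\ge\sigma$ on a convex boundary.

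\begin{theorem}\label{weighted}
Let $M$ be compact and connected with $\Ric_V\ge0$, and let $\Pi\ge0$ and $H_V\ge0$ on $\Sigma$. Let $k>0$, and suppose that $E=\{\sigma\ge k,\ H_V\ge k\}$ satisfies $\mu_\Sigma(E)\ge1/2$. Then $\lambda_1(\Sigma)\ge c\,k\,|\Sigma|/|M|$.
\end{theorem}

Put $\ell=|\Sigma|/|M|$ and let $\|\cdot\|$ be the norm of $L^2(\mu)$. We use Reilly's formula in its weighted form.

\begin{theorem}[Reilly \cite{R}, Ma--Du \cite{MD}]
For $u\in C^\infty(M)$ with $f=u|_\Sigma$ and $\chi=\partial_\nu u$,
\begin{multline*}
\int_M\big[(Lu)^2-|D^2u|^2-\Ric_V(\nabla u,\nabla u)\big]d\mu\\
=\ell\int_\Sigma\big[2\chi L_\Sigma f+H_V\chi^2+\Pi(\nabla_\Sigma f,\nabla_\Sigma f)\big]d\mu_\Sigma .
\end{multline*}
\end{theorem}

For a smooth vector field $X$ on $M$ define
\[
Q(X)=\|\nabla X\|^2+k\ell\int_E|X|^2d\mu_\Sigma .
\]
Under our hypotheses Reilly's formula gives
\begin{equation}\label{Q}
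Q(\nabla u)\le\|Lu\|^2-2\ell\int_\Sigma\chi\,L_\Sigma f\,d\mu_\Sigma .
\end{equation}
Next let $U$ solve $LU=\ell$ with $\partial_\nu U=1$, which is possible by the definition of $\ell$. As in \cite{KM}, the formula applied to $U$ yields
\begin{equation}\label{U}
\|D^2U\|^2+\ell\int_\Sigma H_V\,d\mu_\Sigma\le\ell^2 .
\end{equation}
In particular $\|D^2U\|\le\ell$ and $k\le2\ell$.

Let $\rho$ be the distance to $\Sigma$. For $y\in\Sigma$ let $\gamma_y$ be the inward normal geodesic and $\tau(y)$ its cut distance. The cut locus has measure zero, and in the coordinates $(y,r)\mapsto\gamma_y(r)$, $0\le r<\tau(y)$, we have
\[
d\mu=\ell\,J(y,r)\,dr\,d\mu_\Sigma(y),\qquad J(y,0)=1 .
\]
Here $\partial_r\log J=L\rho$. This equals $-H_V\le0$ at $r=0$, and its $r$-derivative is $-|D^2\rho|^2-\Ric_V(\nabla\rho,\nabla\rho)\le0$. So $J$ is nonincreasing in $r$.

For a Borel set $B\subset\Sigma$ put $B_s=\{\gamma_y(r):y\in B,\ r<\min(s,\tau(y))\}$. For a continuous function $F\ge0$ put $TF(\gamma_y(r))=\int_0^rF(\gamma_y(r'))dr'$. The monotonicity of $J$ gives
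\begin{equation}\label{rays}
\mu(B_s)\le\ell s\,\mu_\Sigma(B),\qquad\int_{B_s}TF\,d\mu\le s\int_{B_s}F\,d\mu .
\end{equation}
From now on $\delta=1/25$, $s=\delta/\ell$ and $A=E_s$.

\begin{lemma}\label{collar}
We have $\mu(A)\ge1/100$, and every smooth vector field $X$ satisfies
\[
\frac1{\mu(A)}\int_A|X|\,d\mu\le7\Big(\frac{Q(X)}{k\ell}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $p=\mu(\Sigma_s)=\mu(\rho<s)$, so that $p\le\delta$. Multiply $LU=\ell$ by the Lipschitz function $\min(\rho,s)$, which vanishes on $\Sigma$, and integrate by parts:
\[
\delta(1-p)\le\ell\int_M\min(\rho,s)\,d\mu=-\int_{\Sigma_s}\langle\nabla U,\nabla\rho\rangle\,d\mu .
\]
Along $\gamma_y$ the function $-\langle\nabla U,\nabla\rho\rangle$ starts at $1$ and has derivative at most $|D^2U|$. By \eqref{rays} and \eqref{U} the right side is therefore at most
\[
p+s\int_{\Sigma_s}|D^2U|\,d\mu\le p+\delta\sqrt p .
\]
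Thus $p\ge\delta(1-\delta-\sqrt\delta)\ge\frac34\delta$. The geodesics issuing from $\Sigma\setminus E$ contribute at most $\delta/2$ to $p$. Hence $\mu(A)\ge\delta/4=1/100$.

For the second assertion use $|X|(\gamma_y(r))\le|X|(y)+(T|\nabla X|)(\gamma_y(r))$. Together with $J\le1$, \eqref{rays} and $k\le2\ell$, this gives
\[
\int_A|X|\,d\mu\le\delta\Big(\int_E|X|^2d\mu_\Sigma\Big)^{1/2}+\frac\delta\ell\|\nabla X\|
\le\sqrt3\,\delta\Big(\frac{Q(X)}{k\ell}\Big)^{1/2}.
\]
Divide by $\mu(A)\ge\delta/4$.
\end{proof}

We now show that every $1$-Lipschitz function is close to one whose gradient is smaller by a definite amount on average.

\begin{lemma}\label{smooth}
For every $1$-Lipschitz function $u$ on $M$ there is $w\in C^\infty(M)$ with
\[
|\nabla w|\le1,\qquad\int_M(1-|\nabla w|)\,d\mu\ge\frac1{200},\qquad\|u-w\|\le\frac4{\sqrt{k\ell}} .
\]
\end{lemma}

\begin{proof}
Choose a smooth $u_0$ with $|\nabla u_0|\le1$ and $\|u-u_0\|\le\frac12(k\ell)^{-1/2}$. Put $t=49/(k\ell)$ and solve
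\[
w-tLw=u_0\ \text{ on }M,\qquad\partial_\nu w=0\ \text{ on }\Sigma .
\]
The gradient bound follows from the usual combination of the Bochner formula and the Hopf lemma on a convex boundary (see \cite{LY,HW}). The function $\phi=|\nabla w|^2$ satisfies
\[
\tfrac12L\phi\ge\langle\nabla w,\nabla Lw\rangle\ge\frac{\phi-\sqrt\phi}{t},\qquad
\tfrac12\partial_\nu\phi=-\Pi(\nabla w,\nabla w)\le0 .
\]
If $\max\phi>1$, then $L\phi>0$ near every maximum point. So the maximum is attained only on $\Sigma$, and there the Hopf lemma gives $\partial_\nu\phi>0$. This is impossible, hence $|\nabla w|\le1$.

Multiplying the equation by $-Lw$, we get
\[
t\|Lw\|^2=\int_M\langle\nabla w,\nabla u_0\rangle d\mu-\|\nabla w\|^2\le\|\nabla w\|-\|\nabla w\|^2\le\tfrac14 .
\]
Consequently $\|w-u_0\|=t\|Lw\|\le\sqrt t/2=\frac72(k\ell)^{-1/2}$. Also $Q(\nabla w)\le1/(4t)$ by \eqref{Q}. By Lemma \ref{collar} the average of $|\nabla w|$ over $A$ is at most $1/2$. Therefore $\int(1-|\nabla w|)d\mu\ge\mu(A)/2\ge1/200$.
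\end{proof}

The next step adapts Klartag's proof of the theorem of E.~Milman quoted in the introduction. Since $\Pi\ge0$, any two interior points of $M$ are joined by a minimizing geodesic lying in the interior \cite{BGS}. We may therefore use the following case of the localization theorem.

\begin{theorem}[Klartag {\cite[Theorems 1.2 and 1.5]{K}}]\label{needle}
Let $M^\circ$ be a geodesically convex weighted Riemannian manifold of finite diameter, with $\Ric_V\ge0$ and total measure $\mu(M^\circ)=1$. Let $S$ be a Borel set with $v=\mu(S)\in(0,1)$. Then there are a $1$-Lipschitz function $u$ and a disintegration $\mu=\int\mu_I\,d\pi(I)$ into probability measures such that, for $\pi$-almost every $I$,
\begin{itemize}
\item $I$ is a minimizing geodesic along which $u$ increases at unit speed,
\item $\mu_I$ is carried by $I$ and has a log-concave density in arclength,
\item $\mu_I(S)=v$.
\end{itemize}
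\end{theorem}

Write $S^\varepsilon$ for the $\varepsilon$-neighborhood of $S$, and $\mu^+(S)=\liminf_{\varepsilon\downarrow0}\varepsilon^{-1}\mu(S^\varepsilon\setminus S)$.

\begin{lemma}\label{cheeger}
Every Borel set $S\subset M$ satisfies
\[
\mu^+(S)\ge\frac{\sqrt{k\ell}}{2\cdot10^6}\min\{\mu(S),1-\mu(S)\}.
\]
\end{lemma}

\begin{proof}
We may assume $v=\mu(S)\in(0,1)$ and $\mu^+(S)<\infty$. Put $v_*=\min(v,1-v)$. Take $u$ and $\mu_I$ from Theorem \ref{needle}, and $w$ from Lemma \ref{smooth}. Let $m_I$ be the supremum of the density of $\mu_I$, and set
\[
b_I=\int(1-|\nabla w|)\,d\mu_I\in[0,1],\qquad e_I=\int|u-w|\,d\mu_I .
\]
We claim that
\begin{equation}\label{oneD}
b_I^2\le8\,m_Ie_I .
\end{equation}
Suppose $b_I>0$ and put $\eta=b_I/4$. Along $I$ the function $z=u-w$ satisfies $z'\ge1-|\nabla w|\ge0$. Let $r_1<r_2$ be the quantiles of $\mu_I$ of orders $\eta$ and $1-\eta$. Since $z$ is nondecreasing,
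\[
\eta\big(z(r_2)-z(r_1)\big)\le\int_{r>r_2}z\,d\mu_I-\int_{r<r_1}z\,d\mu_I\le e_I .
\]
Hence
\[
b_I\le2\eta+m_I\int_{r_1}^{r_2}z'\,dr\le\frac{b_I}2+\frac{4m_Ie_I}{b_I},
\]
which is \eqref{oneD}.

Choose $\varepsilon_j\downarrow0$ realizing $\mu^+(S)$, and put $P_I=\liminf_j\varepsilon_j^{-1}\mu_I(S^{\varepsilon_j}\setminus S)$. For a log-concave probability measure on the line, half-lines minimize the boundary measure among sets of given measure \cite{B}. Moreover the density is a nonnegative concave function of the quantile, with supremum $m_I$. As $\mu_I(S)=v$, these two facts give $P_I\ge m_Iv_*$.

It follows that $\sqrt{v_*}\,b_I\le\sqrt{8P_Ie_I}$. We integrate in $I$ and use the Cauchy--Schwarz inequality, Fatou's lemma and Lemma \ref{smooth}:
\[
\frac{v_*}{200^2}\le8\int P_I\,d\pi\int e_I\,d\pi\le\frac{32\,\mu^+(S)}{\sqrt{k\ell}} .\qedhere
\]
\end{proof}

\begin{lemma}\label{field}
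With $C_0=3\cdot10^{15}$, every smooth vector field $X$ satisfies
\[
k\ell\,\|X\|^2\le C_0\,Q(X).
\]
\end{lemma}

\begin{proof}
Let $\phi=|X|$, $\bar\phi=\int\phi\,d\mu$ and $a=(Q(X)/k\ell)^{1/2}$. Since $|\nabla\phi|\le|\nabla X|$ almost everywhere, Lemma \ref{cheeger} and Cheeger's inequality give $\|\phi-\bar\phi\|\le4\cdot10^6a$. By Lemma \ref{collar},
\[
\bar\phi\le\frac1{\mu(A)}\int_A\phi\,d\mu+\mu(A)^{-1/2}\|\phi-\bar\phi\|\le7a+10\|\phi-\bar\phi\| .
\]
Thus $\|\phi\|\le\bar\phi+\|\phi-\bar\phi\|\le5\cdot10^7a$.
\end{proof}

We can now finish the proof of Theorem \ref{weighted}. Let $f$ be a nonconstant solution of $-L_\Sigma f=\lambda_1f$, and let $u$ solve $Lu=0$ with $u|_\Sigma=f$. By Lemma \ref{field}, \eqref{Q} and Green's formula,
\[
\frac{k\ell}{C_0}\|\nabla u\|^2\le Q(\nabla u)\le2\lambda_1\ell\int_\Sigma f\chi\,d\mu_\Sigma=2\lambda_1\|\nabla u\|^2 .
\]
Since $u$ is not constant, $\lambda_1\ge k\ell/(2C_0)\ge c\,k\ell$. This proves Theorems \ref{weighted} and \ref{main}.

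\begin{proof}[Proof of Corollary \ref{cor}]
We begin with the weighted statement made in the introduction. Suppose $\Ric_V\ge0$ and $\min(\sigma,H_V)>0$. By Markov's inequality, Theorem \ref{weighted} applies with $k^{-1}=2\int\min(\sigma,H_V)^{-1}d\mu_\Sigma$. By \eqref{U} and Jensen's inequality,
\[
\ell\ge\int H_V\,d\mu_\Sigma\ge\Big(\int H_V^{-1}d\mu_\Sigma\Big)^{-1}.
\]
This gives \eqref{avg} with $\min(\sigma,H_V)$ in place of $\sigma$. For $V=0$ it gives the first bound of the corollary.

For the second bound put $K=\int(H\sigma)^{-1}d\mu_\Sigma$. Each of the sets $\{H>4\ell\}$ and $\{H\sigma<1/(4K)\}$ has measure at most $1/4$. Outside their union $\sigma\ge1/(16K\ell)$, and Theorem \ref{main} gives $\lambda_1\ge c/(16K)$.
\end{proof}

\section{The logarithmic Sobolev inequality}

We now prove Theorem \ref{lsi}. Here $V=0$ and $E=\Sigma$, and we may take $h=\min H\ge(n-1)k$. The Riccati inequality along the geodesics $\gamma_y$ gives $\partial_rJ\le-hJ$ and $\rho\le(n-1)/h\le1/k$. Integrating $\partial_r(FJ)$ over $0\le r<\tau(y)$, we obtain for every smooth $F\ge0$
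\begin{equation}\label{trace}
h\int_MF\,d\mu\le\ell\int_\Sigma F\,d\mu_\Sigma+\int_M\langle\nabla F,\nabla\rho\rangle\,d\mu .
\end{equation}
In particular $h\le\ell$. We first treat the interior by the heat flow method of Bakry and \'Emery \cite{BE}, with $\rho$ entering as a weight.

\begin{lemma}\label{inner}
Every Lipschitz function $\phi\ge0$ on $M$ satisfies
\[
\Ent_\mu(\phi^2)\le\frac6{kh}\|\nabla\phi\|^2 .
\]
\end{lemma}

\begin{proof}
By approximation assume that $\phi$ is smooth and positive with $\partial_\nu\phi=0$. Let $F$ solve the Neumann heat equation with initial value $\phi^2$, and put $G=|\nabla F|^2/F$. The Bochner formula gives $\partial_tG\le\Delta G$. On $\Sigma$ we have $\partial_\nu G=-2\Pi(\nabla F,\nabla F)/F\le-2kG$. Hence, by \eqref{trace},
\[
\frac{d}{dt}\int_M\Big(\rho+\frac1{2k}\Big)G\,d\mu
\le-\ell\int_\Sigma G\,d\mu_\Sigma-\int_M\langle\nabla G,\nabla\rho\rangle d\mu\le-h\int_MG\,d\mu .
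\]
Integrate in $t$, and use $\Ent_\mu(\phi^2)=\int_0^\infty\!\int_MG\,d\mu\,dt$, $G|_{t=0}=4|\nabla\phi|^2$ and $\rho\le1/k$.
\end{proof}

By Theorem \ref{main}, $\Sigma$ is connected. Let $\kappa>0$ be the largest constant such that $\Ent_{\mu_\Sigma}(f^2)\le\frac2\kappa\int|\nabla_\Sigma f|^2d\mu_\Sigma$ for all $f$. A theorem of Rothaus \cite{Ro} says that either $\kappa=\lambda_1(\Sigma)$, or there is a nonconstant smooth $f>0$ with
\[
-\Delta_\Sigma f=\kappa f\log f,\qquad\int_\Sigma f^2d\mu_\Sigma=1 .
\]
In the first case $\kappa\ge c\,k\ell\ge c\,kh$, as required.

In the second case let $u>0$ be the harmonic extension of $f$, and put $\phi=|\nabla u|$ and $Q=Q(\nabla u)>0$. By \eqref{Q} and Green's formula,
\[
Q\le2\kappa\ell\int_\Sigma\chi f\log f\,d\mu_\Sigma=2\kappa\int_M(1+\log u)\,\phi^2d\mu .
\]
As $u$ is harmonic and $\rho$ vanishes on $\Sigma$, we have $\int\langle\nabla u,\nabla\rho\rangle d\mu=0$. Therefore \eqref{trace} gives $\int u\,d\mu\le\ell/h$. Jensen's inequality for the probability measure $\phi^2d\mu/\|\phi\|^2$ gives
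\[
\int_M\phi^2\log u\,d\mu\le\Ent_\mu(\phi^2)+\|\phi\|^2\log\int_Mu\,d\mu .
\]
Since $1+\log(\ell/h)\le\ell/h$, Lemmas \ref{inner} and \ref{field} now yield
\[
Q\le2\kappa\Big(\frac{6}{kh}Q+\frac\ell h\|\phi\|^2\Big)\le\frac{2\kappa(6+C_0)}{kh}\,Q .
\]
So $\kappa\ge c\,kh$ in this case too, and Theorem \ref{lsi} is proved.

\end{document}
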